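\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\T}{^{\rm T}}
\DeclareMathOperator{\Tr}{Tr}
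\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{A class number criterion for graphs determined by their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{determined by its spectrum} (DS) if every graph cospectral with it is isomorphic to it. The known arithmetic criteria in this area either use the spectrum of the complement or exclude only those cospectral mates that arise over a prescribed field. We give a criterion with neither restriction. Let $G$ have an irreducible characteristic polynomial with root $\theta$, and let $K=\Q(\theta)$. To every graph cospectral with $G$ we attach a totally real extension of $K$ of degree at most two, and we bound its ramification. If $\Z[\theta]$ is the ring of integers of $K$, then the extension determines the graph and its discriminant divides $2$. Hence $G$ is DS whenever the ray class number of $K$ modulo $2$ is odd. As applications, we describe all cospectral mates of such graphs and, under the extended Riemann hypothesis, obtain short certificates of the DS property. We also deduce Haemers' conjecture, that almost all graphs are DS, from two unproved hypotheses on the field $K$ of a random graph, one of square-free type and one of Cohen--Lenstra type.
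\end{abstract}

\subjclass[2020]{Primary 05C50; Secondary 11R29, 11C20.}
\maketitle

\noindent\textbf{Keywords:} Graph spectra; Cospectral graphs; Determined by spectrum; Ray class groups; Haemers' conjecture

\section{Introduction}

Let $G$ be a simple graph on $n\ge2$ vertices, with adjacency matrix $A(G)$ and characteristic polynomial $\phi(G;x)=\det(xI-A(G))$. Graphs with equal characteristic polynomials are \emph{cospectral}, and $G$ is \emph{determined by its spectrum} (DS) if all graphs cospectral with $G$ are isomorphic to $G$. The study of this property goes back to G\"unthard and Primas~\cite{GP}; see~\cite{DH} for a survey. Its central open question is the following.

\begin{conj}[Haemers~\cite{Hae}]\label{conj}
Almost all graphs are DS.
\end{conj}

Koval and Kwan~\cite{KK} proved that exponentially many graphs are DS. Like most proofs of the DS property, theirs rebuilds a specially designed graph from its eigenvalues. It says nothing about a graph without visible structure.

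Much more is known when the spectrum of the complement is also given. A graph determined by the two spectra together is called DGS. Let $e$ be the all-one vector, let $\Delta(G)$ be the discriminant of $\phi(G;x)$, and put
\[
W(G)=[e,A(G)e,\dots,A(G)^{n-1}e],\qquad \eta(G)=2^{-\lfloor n/2\rfloor}|\det W(G)|\in\Z .
\]
Wang~\cite{Wang} showed that $G$ is DGS if $\eta(G)$ is odd and square-free. Ji, Tang, Wang and Zhang~\cite{JTWZ} found that the spectrum determines the numbers of walks modulo $4$. They concluded that if $\eta(G)$ is odd and no square of an odd prime divides $\Delta(G)$, then all graphs cospectral with $G$ are DGS. Recently Xiang~\cite{Xiang} proved that almost all graphs are DGS.

These results rest on the fact that, when $\det W(G)\ne0$, the two spectra force the orthogonal matrix relating two graphs to be rational. For the spectrum alone this fails. Wang and Yu~\cite{WY} gave a criterion that excludes rational orthogonal matrices, and Van Werde~\cite{VW} extended it to a number field fixed in advance. As he points out, exhaustive enumeration has remained the only general way to decide whether a graph is DS. This leads to

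\begin{prob}\label{prob}
Is there an arithmetic condition on $\phi(G;x)$ which excludes all cospectral mates of $G$?
\end{prob}

We answer this question affirmatively. The condition involves a class group.

\subsection{Main results}

Write $\phi=\phi(G;x)$. The \emph{index} $\iota(G)$ is the index of $\Z[x]/(\phi)$ in the maximal order of $\Q[x]/(\phi)$; we set $\iota(G)=\infty$ if $\Delta(G)=0$. Suppose that $\phi$ is irreducible. Let $\theta$ be a root, let $\cO$ be the ring of integers of the totally real field $K=\Q(\theta)$, and let $\ff=\{y\in K: y\cO\subseteq\Z[\theta]\}$ be the conductor. Thus $\iota(G)=[\cO:\Z[\theta]]$.

For a nonzero ideal $\fm\subseteq\cO$, let $\Cl_\fm$ be the ray class group modulo $\fm$, with no real places in the modulus, and let $h_\fm$ be its order. Put
\[
\cS_\fm=\{\gamma\in K^\times/K^{\times2}: K(\sqrt\gamma)\text{ is totally real and its discriminant over $K$ divides }\fm\}.
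\]
By class field theory and the conductor-discriminant formula, $\cS_\fm\cong\operatorname{Hom}(\Cl_\fm,\pm1)$. In particular, $\cS_\fm$ is trivial if and only if $h_\fm$ is odd. The subscript $2$ stands for $\fm=2\cO$.

For a graph $H$ cospectral with $G$, choose a vertex $i$ of $G$ and a vertex $j$ of $H$, and define
\[
\gamma(G,H)=\phi(G-i;\theta)\,\phi(H-j;\theta)\in K^\times/K^{\times2}.
\]
We shall see that the product is nonzero and that its class does not depend on $i$ and $j$. Our first result answers Problem~\ref{prob}.

\begin{thm}\label{main}
Suppose that $\phi(G;x)$ is irreducible and $\iota(G)=1$. Then $H\mapsto\gamma(G,H)$ is an injection from the set of isomorphism classes of graphs cospectral with $G$ into $\cS_2$. In particular, if $h_2$ is odd, then $G$ is DS.
\end{thm}

The next theorem allows an arbitrary index.

\begin{thm}\label{general}
Let $G$ and $H$ be cospectral graphs with irreducible characteristic polynomial, and let $\fn=\ff^2\,(2\cO+\theta\cO)$.
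\begin{enumerate}
\item[(i)] We have $\gamma(G,H)\in\cS_{2\fn}$, and the norm of $\fn$ is at most $2\iota(G)^5$.
\item[(ii)] We have $\gamma(G,H)=1$ if and only if $Q\T A(G)Q=A(H)$ for a rational orthogonal matrix $Q$. For every such $Q$, the matrix $\iota(G)Q$ is integral.
\end{enumerate}
\end{thm}

So if $h_{2\fn}$ is odd, then every cospectral mate of $G$ arises over $\Q$, where the algorithm of~\cite{VW} applies. For random graphs we obtain the following.

\begin{thm}\label{random}
Fix $N\geq1$. With probability tending to $1$, the random graph $G=G(n,1/2)$ has at least one of the following properties:
\begin{enumerate}
\item[(a)] $G$ is DS;
\item[(b)] $\iota(G)>N$;
\item[(c)] $\phi(G;x)$ is irreducible, and $h_{2\fn}$ is even for some ideal $\fn$ of norm at most $2N^5$.
\end{enumerate}
Consequently, Conjecture~\ref{conj} follows from these two hypotheses:
\begin{enumerate}
\item[(H1)] $\lim_{N\to\infty}\limsup_{n\to\infty}\Pr(\iota(G)>N)=0$;
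\item[(H2)] for each fixed $N$, the probability of {\rm(c)} tends to $0$.
\end{enumerate}
\end{thm}

We do not prove (H1) or (H2). Thus Conjecture~\ref{conj} remains open, and we do not show unconditionally that DS graphs have positive density. The point of Theorem~\ref{random} is that neither hypothesis mentions a second graph.

\begin{rmk}\label{heur}
This remark is heuristic and is not used later. Since $\iota(G)^2$ divides $\Delta(G)$, hypothesis (H1) is of the same kind as the conjectures on square-free discriminants in~\cite{LVW}. Hypothesis (H2) is a ray class version of the prediction that totally real fields of large degree rarely have even class number; see~\cite{Malle}, and~\cite{HSV} for results in other families of fields.

A count of dimensions explains the modulus $2$. Let $\iota(G)=1$, and let $\rho$ be the $2$-rank of the class group. The classes $\gamma$ that generate squares of ideals form a space of dimension $n+\rho$ over $\F_2$. Total positivity imposes $n$ linear conditions, and one expects a nonzero solution for a positive proportion of fields (compare~\cite{DV}). For graphs we find $\lfloor n/2\rfloor$ further conditions at the prime $2$. With these, a nonzero solution should be exponentially unlikely.
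\end{rmk}

The link between symmetric integral matrices with a given characteristic polynomial and ideal classes is classical; see Taussky~\cite{Tau}, Bender~\cite{Ben}, and Bhargava and Gross~\cite{BG}. Lemmas~\ref{basis} and~\ref{content} below are forms of it, and Theorem~\ref{general}(ii) is a quantitative form of the criterion in~\cite{WY}. What we believe to be new is the bound on the ramification above $2$, which was suggested by the congruences in~\cite{JTWZ}, together with its consequences for the DS property.

\subsection{Applications}

We first express the condition $\iota(G)=1$ through the invariants used in~\cite{JTWZ,Wang}.

\begin{prop}\label{two}
Let $\Delta(G)\neq0$. If $n$ is odd, then $\iota(G)$ is odd if and only if $\eta(G)$ is odd. If $n$ is even, then $\iota(G)$ is odd if and only if both $\eta(G)$ and $\det A(G)$ are odd.
\end{prop}

The following corollary should be compared with the DGS result of~\cite{JTWZ} quoted above.

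\begin{cor}\label{cor1}
Let $G$ be a connected graph such that $\eta(G)$ is odd and no square of an odd prime divides $\Delta(G)$. If $n$ is even, assume also that $\det A(G)$ is odd. Then $\phi(G;x)$ is irreducible, and at most $|\Cl_2/\Cl_2^2|$ non-isomorphic graphs, $G$ included, have this characteristic polynomial. If $h_2$ is odd, then $G$ is DS.
\end{cor}

\begin{proof}
Since $\iota(G)^2\mid\Delta(G)$, Proposition~\ref{two} gives $\iota(G)=1$. If $\phi$ were reducible, the maximal order $\Z[x]/(\phi)$ would contain a nontrivial idempotent. Evaluating it at $A(G)$ gives a symmetric integral idempotent $E\ne0,I$ commuting with $A(G)$. As $E_{ii}=\sum_jE_{ij}^2$, the matrix $E$ is diagonal, so $G$ is disconnected. Hence $\phi$ is irreducible, and Theorem~\ref{main} applies.
\end{proof}

Next, the image of the injection in Theorem~\ref{main} can be described exactly. Let $v\in K^n$ be a $\theta$-eigenvector of $A(G)$, and let $\fa$ be the fractional ideal generated by its entries. A representative $\gamma$ of a class in $\cS_2$ satisfies $\gamma\cO=\fb^2$ for a fractional ideal $\fb$, by Lemma~\ref{disc} below. Let $\Lambda_\gamma$ be the lattice $\fa\fb^{-1}$ with the positive definite form $\Tr(\gamma yz/v\T v)$.

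\begin{cor}\label{cor2}
Let $G$ be as in Theorem~\ref{main}. A class $\gamma\in\cS_2$ equals $\gamma(G,H)$ for some graph $H$ if and only if $\Lambda_\gamma$ has an orthonormal $\Z$-basis in which multiplication by $\theta$ is a $(0,1)$-matrix. That matrix is then an adjacency matrix of $H$.
\end{cor}

Once $\cS_2$ is known, all cospectral mates are therefore found by listing the vectors of norm one in $|\cS_2|$ lattices of rank $n$. No enumeration of graphs is needed.

Finally, the criterion has short proofs. By ERH we mean the Riemann hypothesis for Hecke $L$-functions.

\begin{cor}\label{cor3}
Assume ERH. The class of graphs that satisfy the hypotheses of Corollary~\ref{cor1} and have odd $h_2$ belongs to {\rm NP}. Thus the DS property of each such graph has a certificate that can be checked in time polynomial in $n$.
\end{cor}

Section~\ref{sec2} collects the lemmas. Theorems~\ref{main} and~\ref{general} and Corollary~\ref{cor2} are proved in Section~\ref{sec3}, and Theorem~\ref{random} in Section~\ref{sec4}. Section~\ref{sec5} contains the remaining proofs and an example.

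\section{Notation and Preliminary Lemmas}\label{sec2}

In this section and the next, $\phi=\phi(G;x)$ is irreducible, $A=A(G)$ and $\iota=\iota(G)$. We write $\Tr$ and $\Nm$ for the trace and the norm from $K$ to $\Q$, and $\mathfrak D$ for the different of $K$. We use two standard facts~\cite[Chapters I and III]{Neu}. First,
\begin{equation}\label{cond}
\ff=\phi'(\theta)\mathfrak D^{-1},\qquad \Nm\ff=\iota^2,\qquad \iota\in\ff .
\end{equation}
Second, let $\fp\nmid\ff$ be a prime above $p$. Then the local rings of $\Z[\theta]$ and $\cO$ at $\fp$ coincide. Hence the ramification index of $\fp$ is the multiplicity in $\phi \bmod p$ of the irreducible factor that vanishes at $\theta\bmod\fp$.

Fix an eigenvector $v=(v_1,\dots,v_n)\T\in K^n$ with $Av=\theta v$. The number $v\T v$ is totally positive. Put $\alpha=\phi'(\theta)/v\T v$.

\begin{lem}\label{basis}
We have $\phi(G-i;\theta)=\alpha v_i^2$ for all $i$. The entries $v_1,\dots,v_n$ form a $\Q$-basis of $K$ which is orthonormal for the form $\Tr(yz/v\T v)$.
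\end{lem}

\begin{proof}
Since $\theta$ is a simple eigenvalue, the symmetric matrix $\adj(\theta I-A)$ is a multiple of $vv\T$. Its trace is $\phi'(\theta)$, so it equals $\alpha vv\T$. The diagonal entries give the first assertion.

The $n$ conjugates of the matrix $vv\T/v\T v$ are the orthogonal projections onto the eigenspaces of $A$, so their sum is $I$. This says that $\Tr(v_iv_j/v\T v)=\delta_{ij}$.
\end{proof}

In particular, all $v_i$ are nonzero. If $H$ is cospectral with $G$ and $w\in K^n$ is a $\theta$-eigenvector of $A(H)$, then Lemma~\ref{basis} gives
\begin{equation}\label{gamma}
\gamma(G,H)=(v\T v)(w\T w)\quad\text{in }K^\times/K^{\times2}.
\end{equation}
So $\gamma(G,H)$ is well defined and totally positive, and it depends only on the isomorphism classes of $G$ and $H$. Moreover, $\gamma(G,H)\gamma(G,H')=\gamma(H,H')$ for any third graph $H'$ with the same spectrum.

Let $L_G=\sum_i\Z v_i$, $\fa=\sum_i\cO v_i$ and $\fc_G=\alpha\fa^2$.

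\begin{lem}\label{content}
The ideal $\fc_G$ is generated by the numbers $\phi(G-i;\theta)$. We have
\[
\ff\subseteq\fc_G\subseteq\cO\qquad\text{and}\qquad \ff\,\fc_G^{-1}\fa\subseteq L_G\subseteq\fa .
\]
\end{lem}

\begin{proof}
A comparison of valuations shows that $\fa^2$ is generated by the $v_i^2$. By Lemma~\ref{basis}, $\fc_G$ has the stated generators and is therefore integral.

Take duals with respect to the form $\Tr(\alpha yz/\phi'(\theta))$. The lattice $L_G$ is self-dual, because it has an orthonormal basis. By \eqref{cond}, the dual of $\fa$ is
\[
\phi'(\theta)\mathfrak D^{-1}\alpha^{-1}\fa^{-1}=\ff\,\fc_G^{-1}\fa .
\]
Thus $L_G\subseteq\fa$ implies $\ff\,\fc_G^{-1}\fa\subseteq L_G\subseteq\fa$, and this in turn gives $\ff\subseteq\fc_G$.
\end{proof}

The zero diagonal of an adjacency matrix enters through the following well-known fact.

\begin{lem}\label{square}
Let $X$ be any graph, and let $\varepsilon\in\{0,1\}$ be the parity of its number of vertices. Then $\phi(X;x)\equiv x^\varepsilon s(x)^2\pmod 2$ for some $s\in\Z[x]$.
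\end{lem}

\begin{proof}
Modulo $2$ the matrix $A(X)$ is alternating, so its principal minors of odd order vanish. Hence $\phi(X;x)$ is congruent to $x^\varepsilon$ times a polynomial in $x^2$. Over $\F_2$ such a polynomial is a square.
\end{proof}

The last lemma estimates local discriminants. Let $\fp$ be a prime of $K$, with valuation $\nu$ and completion $K_\fp$.

\begin{lem}\label{disc}
Let $m=\nu(2)$ and $\gamma\in K_\fp^\times$, and let $\delta$ be the exponent of $\fp$ in the discriminant of $K_\fp(\sqrt\gamma)/K_\fp$.
\begin{enumerate}
\item[(i)] We have $\delta\le2m+1$, with equality if $\nu(\gamma)$ is odd.
\item[(ii)] If $\gamma$ is a unit and $\nu(\gamma-1)\geq2j$, where $0\le j\le m$, then $\delta\le2m-2j$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\gamma$ is a square, then $\delta=0$, so assume that it is not. For (i) we may take $\nu(\gamma)\in\{0,1\}$. The polynomial $x^2-\gamma$ has discriminant $4\gamma$, and it is Eisenstein if $\nu(\gamma)=1$.

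For (ii), let $\pi$ be a uniformizer. The element $(1+\sqrt\gamma)/\pi^j$ has trace $2/\pi^j$ and norm $(1-\gamma)/\pi^{2j}$, so it is integral. Its discriminant is $4\gamma/\pi^{2j}$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{general}}\label{sec3}

We begin with the general statement.

\begin{proof}[Proof of Theorem~\ref{general}]
(i) The ideal of $\Z[\theta]$ generated by $2$ and $\theta$ has index at most $2$ in $\Z[\theta]$. So $2\cO+\theta\cO$ has norm at most $2\iota$, and $\Nm\fn\le2\iota^5$ by \eqref{cond}. By \eqref{gamma}, the field $K(\sqrt{\gamma(G,H)})$ is totally real.

Fix a prime $\fp$, and put $m=\nu(2)$ and $k=\nu(\ff)$. Let $\delta$ be the exponent of $\fp$ in the relative discriminant. It is enough to prove
\begin{equation}\label{goal}
\delta\le m+2k,\quad\text{or}\quad \fp\mid 2,\ \theta\in\fp\text{ and }\delta\le m+1 .
\end{equation}
By Lemma~\ref{content}, applied to $G$ and to $H$, there are vertices $i$ and $j$ such that $a=\phi(G-i;\theta)$ and $b=\phi(H-j;\theta)$ satisfy $0\le\nu(a),\nu(b)\le k$. The class $\gamma(G,H)$ is represented by $ab$. We consider three cases.

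\medskip
\noindent\textbf{Case 1.} $k=m=0$. Then $ab$ is a unit at $\fp$, and $\delta=0$ by Lemma~\ref{disc}(ii).

\medskip
\noindent\textbf{Case 2.} $k\ge\max\{m,1\}$. Lemma~\ref{disc}(i) gives $\delta\le2m+1\le m+2k$.

\medskip
\noindent\textbf{Case 3.} $k<m$. The graphs $G-i$ and $H-j$ have the same number of vertices. By Lemma~\ref{square}, there are $s,t\in\cO$ and a common $\varepsilon\in\{0,1\}$ with
\[
a\equiv\theta^\varepsilon s^2,\qquad b\equiv\theta^\varepsilon t^2\pmod{2\cO}.
\]
Since $\nu(a)\le k<m$, we have $\nu(\theta^\varepsilon s^2)=\nu(a)$, and so $a/(\theta^\varepsilon s^2)\equiv1$ modulo $\fp^{m-k}$. The same holds for $b/(\theta^\varepsilon t^2)$. Dividing $ab$ by $(\theta^\varepsilon st)^2$, we find that
\begin{equation}\label{local}
\gamma(G,H)\text{ has a representative $\gamma\in K^\times$ with }\nu(\gamma-1)\ge m-k .
\end{equation}
Lemma~\ref{disc}(ii) now yields
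\[
\delta\le2m-2\Big\lfloor\frac{m-k}2\Big\rfloor\le m+k+1 .
\]
This proves \eqref{goal} if $k\geq 1$. If $k=0$ and $m$ is even, then the first inequality gives $\delta\le m$.

Finally, let $k=0$ and let $m$ be odd. Then $m$ is the multiplicity of the factor of $\phi\bmod2$ belonging to $\fp$. By Lemma~\ref{square}, this factor is $x$ and $n$ is odd. Thus $\theta\in\fp$ and $\delta\le m+1$, as required.

\medskip
(ii) Put $B=A(H)$. If $Q\T AQ=B$ with $Q$ rational and orthogonal, then $w=Q\T v$ is a $\theta$-eigenvector of $B$ with $w\T w=v\T v$. Hence $\gamma(G,H)=1$ by \eqref{gamma}.

Conversely, let $\gamma(G,H)=1$. We can scale a $\theta$-eigenvector $w\in K^n$ of $B$ so that $w\T w=v\T v$. By Lemma~\ref{basis}, the entries of $v$ and those of $w$ are two orthonormal $\Q$-bases of $K$ for the same form. So $w=Q\T v$ for a rational orthogonal $Q$, and $(Q\T AQ-B)w=0$. The entries of $w$ are linearly independent over $\Q$, whence $Q\T AQ=B$.

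Now take any such $Q$. Put $w=Q\T v$ and $\fa'=\sum_j\cO w_j$, so that $\fc_H=\alpha\fa'^2$ with the same $\alpha$ as for $G$. Since $\iota\in\ff$ and $\fc_H\subseteq\cO\subseteq\fc_G^{-1}$, we have
\[
\alpha(\iota\fa')^2=\iota^2\fc_H\subseteq\ff^2\fc_G^{-1}=\alpha(\ff\,\fc_G^{-1}\fa)^2 .
\]
Therefore $\iota\fa'\subseteq\ff\,\fc_G^{-1}\fa\subseteq L_G$ by Lemma~\ref{content}. Each $\iota w_j$ is thus an integral combination of the basis $v_1,\dots,v_n$, which means that $\iota Q$ is integral.
\end{proof}

When $n$ is odd, Theorem~\ref{main} asks for slightly less ramification than Theorem~\ref{general} provides. The missing condition follows from the others by taking norms.

\begin{proof}[Proof of Theorem~\ref{main}]
Here $\ff=\cO$. We first show that $\gamma(G,H)\in\cS_2$. The preceding proof gives $\delta\le m$ at every prime, except possibly when $n$ is odd and the prime is $\fp_0=2\cO+\theta\cO$. So let $n$ be odd. Then $\fp_0$ has residue field $\F_2$, and it is the only prime above $2$ whose ramification index $m_\fp$ is odd.

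By \eqref{local} and weak approximation, $\gamma(G,H)$ has a representative $\gamma=1+2t$ with $t$ integral at all primes above $2$. Lemma~\ref{content} gives $\fc_G=\fc_H=\cO$. So $\alpha\cO=\fa^{-2}$, the same holds for $H$, and $\gamma\cO$ is the square of a fractional ideal. As $\gamma$ is totally positive, $\Nm\gamma$ is the square of a rational number. It is also a $2$-adic unit, and therefore
\[
1\equiv\Nm\gamma\equiv1+2\Tr t\pmod4 .
\]
Thus $\Tr t$ is even. On the other hand, in $\F_2$ we have
\[
\Tr t=\sum_{\fp\mid2}m_\fp\Tr_{(\cO/\fp)/\F_2}(t\bmod\fp)=t\bmod\fp_0 .
\]
Hence $t$ vanishes modulo $\fp_0$. Writing $m=m_{\fp_0}$, we get $\nu(\gamma-1)\geq m+1$ at $\fp_0$. Lemma~\ref{disc}(ii) with $j=(m+1)/2$ gives $\delta\le m-1$. This proves that $\gamma(G,H)\in\cS_2$.

Suppose next that $\gamma(G,H)=\gamma(G,H')$. Then $\gamma(H,H')=1$. By Theorem~\ref{general}(ii), there is an integral orthogonal matrix $Q$ with $Q\T A(H)Q=A(H')$. Such a $Q$ is a signed permutation matrix. Taking absolute values of all entries, we see that $H$ and $H'$ are isomorphic.
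\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Suppose that $\gamma$ represents $\gamma(G,H)$. Scale a $\theta$-eigenvector $w$ of $A(H)$ so that $w\T w=v\T v/\gamma$, and let $\fa'=\sum_j\cO w_j$. Lemma~\ref{content} gives $\alpha\gamma\fa'^2=\cO=\alpha\fa^2$ and $\sum_j\Z w_j=\fa'$. So the $w_j$ form a $\Z$-basis of $\fa\fb^{-1}$. It is orthonormal in $\Lambda_\gamma$ by Lemma~\ref{basis}, and multiplication by $\theta$ has the matrix $A(H)$ in this basis.

Conversely, let the entries of $w$ be an orthonormal basis of $\Lambda_\gamma$, with $\theta w=Bw$ for a $(0,1)$-matrix $B$. Multiplication by $\theta$ is self-adjoint, so $B$ is symmetric. Its characteristic polynomial is $\phi$, so its trace, and hence its diagonal, is zero. Thus $B=A(H)$ for a graph $H$ cospectral with $G$. By Lemma~\ref{basis}, the forms $\Tr(\gamma yz/v\T v)$ and $\Tr(yz/w\T w)$ have a common orthonormal basis. It follows that $w\T w=v\T v/\gamma$, and $\gamma$ represents $\gamma(G,H)$.
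\end{proof}

\section{Proof of Theorem~\ref{random}}\label{sec4}

Rational orthogonal matrices with bounded denominators were treated by Wang and Zhao~\cite{WZ}, and slowly growing denominators by Zhao~\cite{Zhao}. We need a version of their result that also covers matrices commuting with $A(G)$, so we include the short proof.

\begin{lem}\label{bounded}
Fix $N$, and let $A$ be the adjacency matrix of $G(n,1/2)$. With probability tending to $1$, the following holds. If $Q$ is orthogonal, $\ell Q$ is integral for some integer $1\le\ell\le N$, and $Q\T AQ$ is integral, then $Q$ is a signed permutation matrix.
\end{lem}

\begin{proof}
Put $s=N^2$. Every row and column of $Q$ has at most $s$ nonzero entries. Call a column \emph{fractional} if it is not integral; then all its entries have absolute value less than $1$. The set of fractional columns determines $Q$ up to permuting and negating columns, and these operations do not affect whether $Q\T AQ$ is integral. For large $n$ there are at most $N(n(2N+1))^s\le n^{2s}$ possible columns. So there are at most $n^{2sk}$ matrices to consider with exactly $k\geq1$ fractional columns.

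Fix one of them. The support of a column meets the supports of at most $s^2$ columns, itself included. Choosing greedily, and taking fractional columns first, we find at least $n/s^2$ columns with pairwise disjoint supports, of which at least $k/s^2$ are fractional. For large $n$, at least $kn/(4s^4)$ unordered pairs $\{q,q'\}$ of chosen columns have a fractional member.

For such a pair, $q\T Aq'$ is a linear form in independent entries of $A$, and one of its coefficients is not an integer. So it is an integer with probability at most $1/2$. Different pairs involve disjoint sets of entries above the diagonal. The probability of failure is therefore at most
\[
\sum_{k\geq1}\big(n^{2s}\,2^{-n/(4s^4)}\big)^k=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}]
With probability tending to $1$, the graph $G$ is connected, has no nontrivial automorphism~\cite{ER}, and satisfies the conclusion of Lemma~\ref{bounded}. Let $G$ be such a graph, and suppose that (b) and (c) fail. We prove (a). Note that $\Delta(G)\ne0$, since $\iota=\iota(G)\le N$.

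Suppose that $\phi$ is reducible. Evaluating a nontrivial idempotent of $\Q[x]/(\phi)$ at $A$ gives a symmetric idempotent $E\neq0,I$ which commutes with $A$. Idempotents lie in the maximal order, so $\iota E$ is integral. The matrix $Q=I-2E$ is orthogonal and $Q\T AQ=A$, so $Q$ is a signed permutation matrix. The underlying permutation is an automorphism of $G$, hence trivial. Then $Q$ is diagonal, and $Q=\pm I$ because $G$ is connected. This contradiction shows that $\phi$ is irreducible.

Let $H$ be cospectral with $G$. Since (c) fails, Theorem~\ref{general}(i) gives $\gamma(G,H)=1$. By Theorem~\ref{general}(ii), $A(H)=Q\T AQ$ for an orthogonal $Q$ with $\iota Q$ integral. Again $Q$ is a signed permutation matrix, so $H$ is isomorphic to $G$. This proves (a).

Under (H2), we obtain for every $N$ that
\[
\limsup_{n\to\infty}\Pr(G\text{ is not DS})\le\limsup_{n\to\infty}\Pr(\iota(G)>N).
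\]
Under (H1), the right side tends to $0$ as $N\to\infty$. The statement for unlabelled graphs follows, because almost all of them are asymmetric.
\end{proof}

\section{Proofs of Proposition~\ref{two} and Corollary~\ref{cor3}}\label{sec5}

In the first proof $\phi$ may be reducible, and $\fM$ ranges over the maximal ideals of $\Z[x]$ that contain $2$. We use Dedekind's criterion in the form given by Uchida~\cite{Uch}: the index $\iota(G)$ is odd if and only if $\phi\notin\fM^2$ for all $\fM$. Since $2\notin\fM^2$, a polynomial $g$ satisfies $2g\in\fM^2$ if and only if $g\in\fM$.

\begin{proof}[Proof of Proposition~\ref{two}]
Let $Y$ be a symmetric matrix over $\Z[x]$, of even order and with diagonal entries in $2\Z[x]$. Modulo $\fM$ it is alternating, so its corank is even. Hence
\begin{equation}\label{corank}
\det Y\in\fM\quad\Longrightarrow\quad\det Y\in\fM^2 .
\end{equation}
Put $r(x)=e\T\adj(xI-A)e$ and $Y=xI-A+x\,ee\T$. The diagonal entries of $Y$ equal $2x$, and
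\[
\det Y=\phi+xr,\qquad \det\begin{pmatrix}Y&e\\ e\T&0\end{pmatrix}=-r .
\]
Let $\theta_1,\dots,\theta_n$ be the eigenvalues of $A$, with orthonormal eigenvectors $u_1,\dots,u_n$. Then $r(\theta_k)=\phi'(\theta_k)(e\T u_k)^2$ and $(\det W(G))^2=\Delta(G)\prod_k(e\T u_k)^2$. Consequently
\begin{equation}\label{res}
4^{\lfloor n/2\rfloor}\eta(G)^2=\Big|\prod_kr(\theta_k)\Big| .
\end{equation}

\medskip
\noindent\textbf{Case 1.} $n$ is even. The adjugate is symmetric with trace $\phi'$, so $r\equiv\phi'\equiv0\pmod2$ by Lemma~\ref{square}. Write $r=2g$. By \eqref{res}, $\eta(G)$ is odd if and only if no $\fM$ contains both $\phi$ and $g$. Also, $\det A$ is odd if and only if no $\fM$ contains both $\phi$ and $x$.

If $\phi\in\fM$, then $\phi+2xg\in\fM^2$ by \eqref{corank}. So in this case $\phi\in\fM^2$ if and only if $xg\in\fM$, and the assertion follows.

\medskip
\noindent\textbf{Case 2.} $n$ is odd. Modulo $2$ the matrix $Y$ is alternating of odd order, so $\phi+xr=2g$ with $g\in\Z[x]$. The polynomial $r$ has degree $n-1$ and odd leading coefficient $n$. By \eqref{res} and the symmetry of the resultant,
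\[
\eta(G)^2=2^{1-n}n^n\Big|\prod_{r(\zeta)=0}\phi(\zeta)\Big|=n^n\Big|\prod_{r(\zeta)=0}g(\zeta)\Big| .
\]
Thus $\eta(G)$ is odd if and only if no $\fM$ contains both $r$ and $g$.

If $\phi\in\fM$ and $r\notin\fM$, then $\fM=(2,x)$ and $x$ is a simple factor of $\phi\equiv xr\pmod 2$. Hence $\phi\notin\fM^2$. If $r\in\fM$, then \eqref{corank}, applied to the bordered matrix, gives $r\in\fM^2$. In this case $\phi=2g-xr$ lies in $\fM^2$ if and only if $g\in\fM$. This completes the proof.
\end{proof}

For the last proof we need a theorem of Bach~\cite{Bach}. Under ERH there is an absolute constant $C$ with the following property. For each nontrivial character $\chi$ of $\Cl_\fm$, some prime $\fp\nmid\fm$ with $\Nm\fp\le C\log^2(d_K^2\Nm\fm)$ has $\chi(\fp)\ne1$. Here $d_K$ is the discriminant of $K$.

\begin{proof}[Proof of Corollary~\ref{cor3}]
Given the prime factorization of $\Delta(G)$, the hypotheses of Corollary~\ref{cor1} can be checked in polynomial time. They imply $\cO=\Z[\theta]$ and $d_K=\Delta(G)\le(2n)^{n^2}$. Bach's bound for $\fm=2\cO$ is therefore polynomial in $n$. The primes $\fp\nmid2$ below this bound can be listed by factoring $\phi$ modulo small rational primes.

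For each such $\fp$, the certificate contains an element $b\in\cO$ and an integral ideal $\fd$ with
\[
b\equiv1\pmod{2\cO},\qquad b\cO=\fp\fd^2 .
\]
Every quadratic character of $\Cl_2$ is then trivial on all the listed primes. By Bach's theorem there is no nontrivial one, so $h_2$ is odd.

It remains to find $b$ and $\fd$ of polynomial size when $h_2$ is odd. Put $\fd_0=\fp^{(h_2-1)/2}$. Then $\fp\fd_0^2=b_0\cO$ for some $b_0\equiv1\pmod{2\cO}$. Equip $\fd_0^{-1}$ with the norm given by $\|y\|^2=\sum_\sigma|\sigma(b_0y^2)|$, where $\sigma$ runs over the embeddings of $K$. This lattice has covolume $V=(d_K\Nm\fp)^{1/2}$. Its nonzero vectors have length at least $1$, since $b_0y^2\in\cO$. The product of the lengths in an LLL-reduced basis is at most $2^{n^2}V$~\cite{LLL}, so each basis vector has length at most $2^{n^2}V$.

Some $(0,1)$-combination $y$ of this basis is congruent to $1$ modulo $2\fd_0^{-1}$. Then $b=b_0y^2$ and $\fd=y\fd_0$ have the required properties, and all conjugates of $b$ are at most $n^24^{n^2}V^2$ in absolute value. By Cramer's rule, the coordinates of $b$ in the basis $1,\theta,\dots,\theta^{n-1}$ have polynomially many digits. So do the entries of the Hermite normal form of $\fd$, because $\Nm\fd\le|\Nm b|$.
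\end{proof}

We close with a small case in which the criterion can be checked by hand. The graph is of course already known to be DS.

\begin{exa}
Let $G$ be the Dynkin tree $E_8$. Then
\[
\phi(G;x)=x^8-7x^6+14x^4-8x^2+1\equiv(x^4+x^3+1)^2\pmod2
\]
is the minimal polynomial of $\theta=2\cos(2\pi/60)$. So $K$ is the maximal real subfield of $\Q(\zeta_{60})$, its ring of integers is $\Z[\theta]$, and its class number is $1$~\cite{Was}. Therefore $\Cl_2$ is the quotient of $(\cO/2\cO)^\times$, a group of order $15\cdot16$, by the image of the units.

Let $\F_{16}=\F_2(t)$ with $t^4=t^3+1$. The rule $u(\theta)\mapsto u'(t)/u(t)$ defines a homomorphism from $(\cO/2\cO)^\times$ to the additive group of $\F_{16}$. The polynomials
\[
x,\qquad x+1,\qquad x^2+x-1,\qquad x^3-3x+1
\]
are the minimal polynomials of $2\cos(2\pi/k)$ for $k=4,3,5,9$. None of the ratios $60/k$ is a prime power, so their values at $\theta$ are units. The images of these units are
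\[
t^3+t^2,\qquad t^3,\qquad t^3+t^2+t,\qquad t^3+1,
\]
which span $\F_{16}$. Hence $h_2$ divides $15$, and $G$ is DS by Theorem~\ref{main}.

Here the narrow class number of $K$ is even, since $\Q(\zeta_{60})/K$ is unramified at all finite primes. So there is a totally positive unit that is not a square. Its class passes every test except the one at the prime $2$.
\end{exa}

\end{document}
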